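\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prl}{\mathcal Pr^L}
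\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Noncommutative Formal Inversion:\\ From Symmetric to Abelian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be a presentably monoidal $(\infty,1)$-category and let $X$ be one of its objects. If $\C$ is symmetric monoidal, the universal way to make $X$ invertible is to pass to symmetric spectra. Robalo proved this under a condition on the cyclic permutation of $X^{\otimes3}$, and Annala and Iwasa removed that condition.

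Here we remove the commutativity of $\C$. It suffices that $X$ be central in the homotopy category of $\C$, with no higher coherence and no cyclic condition. The inversion $\C[X^{-1}]$ is then an explicit subcategory of ordinary sequential spectra. This covers every object of every $\EE_n$-monoidal $\C$ with $2\le n\le\infty$, and the result is universal among $\EE_k$-monoidal categories for all $1\le k\le n$. For a central object of a monoidal model category, it is presented by braided spectra with their smash product.

We also determine how much coherence inversion requires, which is a question already in the symmetric case. There is a three-dimensional diagram of powers of $X$ whose colimit is always $\C[X^{-1}]$, and there is no two-dimensional one.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Symmetric Spectra}

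A stable homotopy theory, classical or motivic, is obtained from a monoidal $\infty$-category $\C$ by forcing an object $X$ to become invertible. The formal inversion $\C[X^{-1}]$ exists for abstract reasons, and the problem is to say what its objects are. The first candidate is the telescope $\Tel_X(\C)$. Its objects are the sequences $(E_n)_{n\ge0}$ with equivalences $E_n\simeq\Omega E_{n+1}$, where $\Omega$ is right adjoint to $-\otimes X$.

Suppose that $\C$ comes from a combinatorial simplicial symmetric monoidal model category, and that the cyclic permutation of $X^{\otimes3}$ is homotopic to the identity. Robalo proved that $\C[X^{-1}]$ is then the telescope, and that it is presented by the symmetric spectra of Hovey \cite[Corollary 4.24 and Theorem 4.29]{Rob}. He expected the second statement to hold for all $X$. He proposed to reach it through a colimit formula indexed by something more complicated than the natural numbers \cite[Remark 4.30]{Rob}.

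Annala and Iwasa confirmed this expectation, for symmetric spectra in any presentably symmetric monoidal $\infty$-category \cite[Proposition 1.3.14]{AI}. When $\C$ is also stable, a result of Lurie recorded by Hoyois identifies symmetric spectra with a full subcategory of the telescope \cite[Proposition 1]{Hoy}.

\subsubsection{Noncommutative Tensor Products}

All these results assume a coherently commutative tensor product. This excludes modules over an $\EE_{n+1}$-ring, which in general are only $\EE_n$-monoidal. It also excludes representations of quantum groups, and higher categories with the Gray product. The last example was treated by Masuda \cite[Theorem A]{Mas}. He inverts the directed circle by first giving it a coherent half-central structure, and in his case the telescope suffices.

For rings and for topological monoids much less is needed. Ore localization of ring spectra and the group completion theorem only ask for conditions on homotopy or homology groups. We show that inverting an object behaves in the same way.

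\subsubsection{The Results}

Call $X$ \emph{homotopy central} if there is a natural isomorphism $\phi_A:A\otimes X\to X\otimes A$ on the homotopy category $h\C$ such that
\[
\phi_{A\otimes X}=(\phi_A\otimes X)\circ(A\otimes\phi_X).
\]
Any half-braiding in $h\C$ will do, and $\phi$ need not lift to a transformation of functors on $\C$. The automorphism $\phi_X$ makes the braid group $B_m$ act on $\Omega^m$ up to homotopy. A spectrum, or a map of spectra, is \emph{abelian} if on each of its levels these actions factor through the abelianizations.

\begin{theorem}[see Theorem \ref{main} and Corollary \ref{mainEn}]\label{introA}
Let $\C$ be presentably $\EE_n$-monoidal, with $1\le n\le\infty$, and let $X\in\C$. If $n=1$, assume that $X$ is homotopy central. Then the subcategory $\Sp^{\ab}_X(\C)\subseteq\Tel_X(\C)$ of abelian spectra and abelian maps is presentably $\EE_n$-monoidal. For every $1\le k\le n$, it is the universal presentably $\EE_k$-monoidal $\infty$-category under $\C$ in which $X$ is invertible.
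\end{theorem}

Some hypothesis is needed for $n=1$. Even an equivalence of functors $X\otimes-\simeq-\otimes X$ on $\C$ is not enough without the displayed identity (Example \ref{hexagon}). Along the way we obtain Ore conditions on $h\C$ under which the telescope itself is the inversion. For compactly generated $\C$ we obtain necessary and sufficient ones (Theorem \ref{ore}).

For model categories, Robalo's theorem extends as follows.

\begin{theorem}[see Theorem \ref{model}]\label{introB}
Let $\V$ be a combinatorial monoidal model category with cofibrant unit, and let $X$ be a cofibrant object with a half-braiding. Then braided $X$-spectra, with their smash product, present the inversion of $X$ among presentably monoidal $\infty$-categories. If $\V$ is symmetric, so do Hovey's symmetric spectra.
\end{theorem}

Finally we return to the colimit formula that Robalo asked for. Consider diagrams, indexed by a simplicial set, which send vertices to $\C$, edges to tensor powers of $X$, and triangles to permutations of the factors. The telescope is the colimit of such a diagram of dimension one.

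\begin{theorem}[see Theorem \ref{dimension}]\label{introC}
There is a diagram of this kind, of dimension three, whose colimit is $\C[X^{-1}]$ for every presentably symmetric monoidal $\C$ and every $X$. No diagram of dimension at most two has this property, even if $\C$ is required to be stable and $\mathbb C$-linear.
\end{theorem}

\subsection{Credits}

The role of the cyclic permutation goes back to Voevodsky \cite{Voe} and Hovey \cite{Hov}. Correcting a telescope by a plus construction is the idea of the group completion theorem \cite{MS,RW,Nik}; see \cite{Leh} for $\EE_n$-monoids. Its use for symmetric spectra is due to Lurie. For $\C$ stable and symmetric monoidal, the description of $\C[X^{-1}]$ in Theorem \ref{introA} is his result \cite{Hoy}, and Construction \ref{plus} adapts his idea.

The universal property of symmetric spectra among symmetric monoidal $\infty$-categories is the theorem of Annala and Iwasa. The last step in the proof of Theorem \ref{introB} follows their argument and Hovey's. Braided diagram spaces were studied in \cite{SS}.

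Lemma \ref{whitehead} is a known approximation theorem; see \cite{Bar} and \cite[\S7.6]{Cis}. The lower bound in Theorem \ref{introC} rests on a theorem of Gerstenhaber and Rothaus \cite{GR}. Combining it with ultraproducts is a familiar device in group theory \cite{Pes}.

\subsection{Outline}

Section \ref{prelim} collects the tools. In \ref{formal} we construct the inversion of an object in a monoidal $\infty$-category, and show that it inherits any $\EE_n$-structure. In \ref{ordinary} we compare it with ordinary spectra and prove the main theorem. In \ref{structured} we compare it with braided and symmetric spectra. Section \ref{dim} proves Theorem \ref{introC}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}

We use the language of \cite{HTT,HA}. The maximal $\infty$-groupoid in $\C$ is $\C^\simeq$. A map of spaces is an \emph{embedding} if it is an equivalence onto a union of components. A presentably $\EE_n$-monoidal $\infty$-category is an $\EE_n$-algebra in $\Prl$. Modules over these, and linear or monoidal functors between them, are always taken in $\Prl$. We write $X^m$ for $X^{\otimes m}$.

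Colimits in $\Prl$ are the limits of the diagrams of right adjoints \cite[5.5.3.18]{HTT}. Colimits of modules are computed in $\Prl$ \cite[4.2.3.5]{HA}, and relative tensor products preserve them. For an endomorphism $R$ of $\B\in\Prl$ we put
\[
\Tel_R(\B)=\colim\big(\B\xrightarrow{R}\B\xrightarrow{R}\cdots\big).
\]
If $\M$ is a right $\C$-module and $R=-\otimes X$, this is written $\Tel_X(\M)$. It is the $\infty$-category of sequences $E_n\simeq\Omega E_{n+1}$ in $\M$, which we call spectra.

For a left $\C$-module $\N$ we have $\Map_\C(\C,\N)\simeq\N^\simeq$. The functor $-\otimes Y:\C\to\C$ is left linear, and precomposition with it corresponds to $Y\otimes-$ on $\N^\simeq$. In particular $\Tel_X(\C)$ is a left $\C$-module, and
\begin{equation}\label{mapsout}
\Map_\C(\Tel_X(\C),\N)\simeq\lim\big(\cdots\xrightarrow{X\otimes-}\N^\simeq\xrightarrow{X\otimes-}\N^\simeq\big).
\end{equation}

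\subsection{Homotopy Categories and Finite Colimits}

\begin{lemma}\label{whitehead}
Let $F:\A\to\B$ be a functor preserving finite colimits, between $\infty$-categories which have them. If $hF$ is fully faithful, so is $F$.
\end{lemma}

\begin{proof}
For $b\in\A$, the set $\pi_0\Map(S^1\otimes b,b)$ consists of the free homotopy classes of loops in $\Map(b,b)$. The group $\pi_1(\Map(b,b),\id)$ is abelian, and so is the corresponding group for $Fb$. Hence $F$ induces an isomorphism between them.

The space of retractions of a map $b\to e$ is the fiber of $\Map(e,b)\to\Map(b,b)$ over the identity. By the exact sequences of homotopy groups, $F$ is surjective on components of spaces of retractions. Given $c\to d$ and $c\to b$, take $e=d\sqcup_cb$. We find that
\[
\Map_{c/}(d,b)\to\Map_{Fc/}(Fd,Fb)
\]
is surjective on $\pi_0$.

Now let $c\to d$ be $S^{k-1}\otimes a\to a$, with $k\ge0$. We get that, for any $(k-1)$-sphere in $\Map(a,b)$, each disc bounding its image in $\Map(Fa,Fb)$ lifts up to homotopy relative to the boundary. So $\Map(a,b)\to\Map(Fa,Fb)$ is an equivalence.
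\end{proof}

\subsection{Acyclic Spaces, Braids and Equations over Groups}

\begin{lemma}\label{acyclic}
Let $Z$ be a space with the integral homology of a point. For every space $Y$, the inclusion of constant maps $Y\to\Map(Z,Y)$ is an embedding. Its image consists of the maps which are trivial on $\pi_1$.
\end{lemma}

\begin{proof}
The suspension of $Z$ is contractible, so the diagonal $Y\to Y\times_{\Map(Z,Y)}Y$ is an equivalence. This is the first claim. A map which is trivial on $\pi_1$ lifts to the universal cover of a component of $Y$. The lift is null by obstruction theory.
\end{proof}

Let $B_m$ be the braid group, with generators $\sigma_1,\dots,\sigma_{m-1}$, and let $B_m'$ be its commutator subgroup. The elements $\sigma_i\sigma_{i+1}^{-1}$ are conjugate to one another, and killing them leaves an infinite cyclic group. So any one of them normally generates $B_m'$, and $B_m'$ contains every $\sigma_i\sigma_j^{-1}$.

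\begin{construction}\label{Z}
The group $B_5'$ is finitely generated and perfect \cite{GL}. Choose generators $g_1,\dots,g_r$, and write each $g_i$ as a product $w_i$ of commutators of words in them. The presentation complex of $\langle g_1,\dots,g_r\mid g_i^{-1}w_i\rangle$ is acyclic. We triangulate it, and so fix a finite acyclic simplicial complex $Z$ of dimension two with a surjection $\pi_1Z\to B_5'$.
\end{construction}

\begin{theorem}[Gerstenhaber--Rothaus \cite{GR}]\label{GR}
Let $G$ be a compact connected Lie group. Let $w_1,\dots,w_r$ be group words in unknowns $y_1,\dots,y_s$ with coefficients in $G$. If the $r\times s$ matrix of exponent sums has rank $r$, the system $w_1=\dots=w_r=1$ has a solution in $G$.
\end{theorem}

The theorem is usually stated for $r=s$. The general case follows by setting $s-r$ suitable unknowns equal to $1$.

\section{Inversion in a Monoidal $(\infty,1)$-category and its Description by Spectrum Objects}

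\subsection{Formal Inversion without Commutativity}\label{formal}

Let $\A$ be presentably monoidal and let $W$ be a finite set of objects. An object is invertible if it has a two-sided inverse up to equivalence. A module is \emph{$W$-local} if every object of $W$ acts on it by an equivalence.

\begin{defn}
A map $u:\A\to\A'$ in $\Alg(\Prl)$ is an \emph{inversion of $W$} if, for every $\D\in\Alg(\Prl)$, composition with $u$ embeds $\Map(\A',\D)$ in $\Map(\A,\D)$ as the functors which send the objects of $W$ to invertible objects. We then write $\A'=\A[W^{-1}]$.
\end{defn}

Inversions exist. Indeed, for an $\EE_1$-monoid $M$ we have $\Map_{\EE_1}(\mathbb N,M)\simeq M$ and $\Map_{\EE_1}(\mathbb Z,M)\simeq M^\times$. So an object is inverted by a pushout along the map of presheaf categories $\mathcal P(\mathbb N)\to\mathcal P(\mathbb Z)$, and $\Alg(\Prl)$ has pushouts \cite[3.2.3.3]{HA}. The following is the associative analogue of \cite[Proposition 4.10]{Rob}.

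\begin{prop}\label{modules}
For a map $u:\A\to\A'$ in $\Alg(\Prl)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $u$ is an inversion of $W$.
\item[(b)] The left $\A$-module $\A'$ is $W$-local, and $\Map_\A(\A',\N)\to\N^\simeq$ is an equivalence for every $W$-local left module $\N$.
\end{enumerate}
In this case restriction identifies $\LMod_{\A'}$ with the full subcategory of $W$-local objects of $\LMod_\A$, and likewise for right modules.
\end{prop}

\begin{proof}
Assume (a), and let $I$ be $\Delta^0$ or $\Delta^1$. The $\infty$-category $\Fun(I,\Prl)$ is tensored over $\Prl$, and its $\A$-modules form $\Fun(I,\LMod_\A)$. Each of its objects $d$ has an endomorphism algebra $\End(d)$. For $d=\M$ this is $\Fun^L(\M,\M)$, and for $d=(\M\to\N)$ it is
\[
\Fun^L(\M,\M)\times_{\Fun^L(\M,\N)}\Fun^L(\N,\N).
\]
The space of $\A$-module structures on $d$ is $\Map(\A,\End(d))$ \cite[\S4.7.1]{HA}. An object of $\End(d)$ is an endomorphism of $d$, so it is invertible exactly when it is an equivalence at each vertex of $I$. By (a), restriction therefore embeds $\Map(I,\LMod_{\A'})$ in $\Map(I,\LMod_\A)$ as the diagrams of local modules. This proves the last assertion for left modules, and (b) follows. Right modules are treated by reversing the tensor products.

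Assume (b). For $Y\in W$ the functor $u(Y)\otimes-$ is an equivalence of $\A'$, so $u(Y)$ is invertible. Thus $u$ factors through a map $\A[W^{-1}]\to\A'$. This is a map under $\A$ between two reflections of $\A$ into local modules, so it is an equivalence.
\end{proof}

For a right module $\M$ we put $\M[W^{-1}]=\M\otimes_\A\A[W^{-1}]$. By the proposition, it is the universal $W$-local module under $\M$.

\begin{prop}\label{En}
Let $\C$ be presentably $\EE_n$-monoidal, with $1\le n\le\infty$, and let $X\in\C$. The inversion $u:\C\to\C[X^{-1}]$ of the underlying monoidal $\infty$-category lifts to a map of $\EE_n$-algebras. For $1\le k\le n$ and any presentably $\EE_k$-monoidal $\D$, the map
\[
\Map_{\EE_k}(\C[X^{-1}],\D)\to\Map_{\EE_k}(\C,\D)
\]
is an embedding onto the functors which invert $X$.
\end{prop}

\begin{proof}
We may assume $2\le k\le n$. Let $\E=\Alg(\Prl)$, with the symmetric monoidal structure coming from $\Prl$. By additivity \cite[5.1.2.2]{HA}, $\C$ is an $\EE_{n-1}$-algebra in $\E$. Here $\infty-1=\infty$.

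If $v:\A\to\A'$ is an inversion of $W$, then $v\otimes\B$ is an inversion of $W\otimes\one$. Indeed, $\A'\otimes\B$ is local, and it is the induced module $(\A\otimes\B)\otimes_\A\A'$, so it inherits condition (b) of Proposition \ref{modules}. Composing two such maps, we see that the tensor product of inversions of $W$ and $W'$ is an inversion of $(W\otimes\one)\cup(\one\otimes W')$. So inversions of finite sets form a full symmetric monoidal subcategory $\mathcal R\subseteq\Fun(\Delta^1,\E)$.

Let $s:\mathcal R\to\E$ be the source functor. For $v$ as above and any $v'\in\mathcal R$, it embeds $\Map(v,v')$ in $\Map(sv,sv')$ as the maps $f$ such that $v'f$ inverts $W$. Hence $s^\otimes:\mathcal R^\otimes\to\E^\otimes$ is an embedding on mapping spaces. Given a functor to $\E^\otimes$ and lifts of its values on objects, the space of compatible lifts of the functor is therefore contractible if every morphism lifts, and empty otherwise.

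Apply this to the algebra $\C:\EE_{n-1}^\otimes\to\E^\otimes$, lifting $(\C,\dots,\C)$ to $(u,\dots,u)$. The map $u^{\otimes m}$ is the inversion of the $m$ objects $\one\otimes\dots\otimes X\otimes\dots\otimes\one$. Every operation $\C^{\otimes m}\to\C$ sends each of them to an object equivalent to $X$. So all morphisms lift, and $u$ becomes an $\EE_{n-1}$-algebra in $\mathcal R$. This makes it a map of $\EE_n$-algebras.

Next view a map $f:\C\to\D$ of $\EE_k$-algebras as a functor $\Delta^1\times\EE_{k-1}^\otimes\to\E^\otimes$. By the same argument, the space of its lifts to a map of algebras $u\to\id_\D$ is contractible if $f$ inverts $X$, and empty otherwise. The space of all maps of algebras $u\to\id_\D$ is $\Map_{\EE_k}(\C[X^{-1}],\D)$, so we are done.
\end{proof}

\subsection{Comparison with Ordinary Spectra}\label{ordinary}

From now on $\C$ is presentably monoidal, $X$ is an object of $\C$, and local means $\{X\}$-local.

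\subsubsection{Ore Conditions}

By (\ref{mapsout}), the modules $\C$ and $\Tel_X(\C)$ have the same maps to local modules. So there is a canonical map $\Tel_X(\C)\to\C[X^{-1}]$, and it is an equivalence exactly when $X\otimes-$ is an equivalence of the telescope. We show that this can be checked in the homotopy category.

\begin{defn}
Let $L$ and $R$ be endofunctors of an ordinary category, with an isomorphism $\kappa:LR\to RL$. Denote also by $\kappa$ its iterates $LR^k\to R^kL$. The \emph{Ore conditions} are the following.
\begin{enumerate}
\item[(O1)] There is an $N$ such that every object $R^Na$ is isomorphic to some $La'$.
\item[(O2)] For every $g:La\to Lb$ there are $k$ and $f:R^ka\to R^kb$ with $\kappa\circ Lf=R^kg\circ\kappa$.
\item[(O3)] If $f,f':a\to b$ and $Lf=Lf'$, then $R^kf=R^kf'$ for some $k$.
\end{enumerate}
\end{defn}

Conditions (O2) and (O3) say exactly that $L$ is fully faithful on the sequential colimit of the category along $R$. Condition (O1) is a uniform version of essential surjectivity.

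\begin{prop}\label{criterion}
Let $L,R:\B\to\B$ be maps in $\Prl$, with an equivalence $\kappa:LR\simeq RL$. If the Ore conditions hold in $h\B$, then $L$ induces an equivalence of $\Tel_R(\B)$.
\end{prop}

\begin{proof}
Let $\W$ be the colimit of $\B\xrightarrow{R}\B\xrightarrow{R}\cdots$ among all large $\infty$-categories, with structure maps $\iota_n$. It has finite colimits, and the $\iota_n$ preserve them \cite[5.5.7.11]{HTT}. Every finite diagram in $\W$ comes from some stage. So a functor $F$ out of $\W$ preserves finite colimits if and only if all the $F\iota_n$ do. This applies to the functor $L:\W\to\W$ induced by $L$ and $\kappa$. Since $h\W$ is the colimit of the homotopy categories, $hL$ is an equivalence. By Lemma \ref{whitehead}, $L$ is an equivalence of $\W$.

Let $\D$ be presentable. Call $F:\W\to\D$ \emph{continuous} if all the $F\iota_n$ preserve small colimits. Then $\Map_{\Prl}(\Tel_R(\B),\D)$ embeds in $\Map(\W,\D)$ as the continuous functors. Precomposition with $L$ is an equivalence of $\Map(\W,\D)$, and it preserves continuity. By the Yoneda lemma it remains to show that $F$ is continuous whenever $FL$ is.

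In that case $FL$ preserves finite colimits. Hence so does $F$, and so does each $F\iota_n$. Let $(b_i)$ be a small family in $\B$. By (O1) there are equivalences $R^Nb_i\simeq Lb_i'$, with $N$ independent of $i$. The two cocones
\[
\big(R^Nb_i\to R^N\textstyle\coprod_jb_j\big)_i\qquad\text{and}\qquad\big(Lb'_i\to L\textstyle\coprod_jb'_j\big)_i
\]
are coproduct cocones, so they are equivalent. The functor $F\iota_{n+N}$ sends the second to a coproduct cocone, because $F\iota_{n+N}L\simeq FL\iota_{n+N}$. Therefore $F\iota_n\simeq F\iota_{n+N}R^N$ preserves small coproducts, and so all small colimits.
\end{proof}

\begin{theorem}\label{ore}
Let $L=X\otimes-$ and $R=-\otimes X$, and let $\kappa$ be the associator.
\begin{enumerate}
\item If the Ore conditions hold in $h\C$, then $\Tel_X(\C)\to\C[X^{-1}]$ is an equivalence.
\item Suppose that $\C$ is compactly generated and that $L$ and $R$ preserve compact objects. Then this map is an equivalence if and only if (O2) and (O3) hold in $h\C^\omega$ and, for each compact $A$, some $A\otimes X^k$ is a retract of some $X\otimes A'$ with $A'$ compact.
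\end{enumerate}
\end{theorem}

\begin{proof}
The first part is Proposition \ref{criterion}. In the second, $\Tel_X(\C)=\Ind(\W_0)$, where $\W_0$ is the sequential colimit of $\C^\omega$ along $R$. The functor $\Ind(L)$ is an equivalence if and only if $L$ is fully faithful on $\W_0$ and every object of $\W_0$ is a retract of one in its image. By Lemma \ref{whitehead}, these are the stated conditions.
\end{proof}

\subsubsection{Abelian Spectra}

Condition (O2) can fail even in the symmetric case, because of the permutations of the powers of $X$. We now remove this obstruction.

\begin{defn}\label{central}
The object $X$ is \emph{homotopy central} if there is an isomorphism $\phi_A:A\otimes X\to X\otimes A$ of functors on $h\C$ such that, for all $A$,
\begin{equation}\label{hex}
\phi_{A\otimes X}=(\phi_A\otimes X)\circ(A\otimes\phi_X)\quad\text{in }h\C.
\end{equation}
\end{defn}

Fix such a $\phi$, and put $\beta=\phi_X$. Naturality with respect to $\beta$ gives $\phi_{X^2}\circ(\beta\otimes X)=(X\otimes\beta)\circ\phi_{X^2}$. By (\ref{hex}) this is the braid relation. So $\sigma_i\mapsto X^{i-1}\otimes\beta\otimes X^{m-i-1}$ defines a homomorphism $B_m\to\Aut_{h\C}(X^m)$. For a right $\C$-module $\M$, the group $B_m$ thus acts up to homotopy on the functor $-\otimes X^m$, and on its right adjoint $\Omega^m$.

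\begin{defn}
A diagram $d:I\to\M$ is \emph{abelian} if $B_5'$ acts trivially on the object $\Omega^5d$ of $h\Fun(I,\M)$. Taking $I=\Delta^0$ and $I=\Delta^1$ defines abelian objects and abelian maps. A spectrum, or a map of spectra, is abelian if all its levels are.
\end{defn}

\begin{remark}
For spectra the number five plays no role. A spectrum $E$ is abelian if and only if $\beta\otimes X$ and $X\otimes\beta$ act in the same way on $\Omega^3E_n$ for all $n$. In that case $B_m'$ acts trivially on $\Omega^mE_n$ for all $m$ and $n$. This follows from $\Omega^3E_n\simeq\Omega^5E_{n+2}$ and from the normal generation of $B_m'$ by any $\sigma_i\sigma_{i+1}^{-1}$. The same holds for maps.
\end{remark}

\begin{construction}\label{plus}
The complex $Z$ of Construction \ref{Z} has dimension two. So the homomorphism $\pi_1Z\to B_5'\to\pi_1(\C^\simeq,X^5)$ is induced by a map $z:Z\to\C^\simeq$. As $\C^\simeq\simeq\Map_\C(\C,\C)$, this gives a map of left modules $Z\otimes\C\to\C$, where $Z\otimes\C$ is the colimit of the constant diagram. Define $\Q$ by the pushout of left $\C$-modules
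\[
\xymatrix{Z\otimes\C\ar[r]^-{z}\ar[d]_{\mathrm{pr}}&\C\ar[d]^q\\ \C\ar[r]&\Q.}
\]
\end{construction}

\begin{lemma}\label{Q}
\begin{enumerate}
\item For a left module $\N$, composition with $q$ embeds $\Map_\C(\Q,\N)$ in $\N^\simeq$. The image consists of the objects $N$ such that $B_5'$ acts trivially on $X^5\otimes N$ in $h\N$. If $\N$ is local, the image is everything.
\item For a right module $\M$, the abelian objects and maps form a subcategory $\M^{\ab}$, which contains every equivalence between abelian objects. The right adjoint of $\M\to\M\otimes_\C\Q$ identifies $\M\otimes_\C\Q$ with $\M^{\ab}$.
\item There are a linear functor $\bar R:\Q\to\Q$ and a linear equivalence $\bar Rq\simeq qR$, where $R=-\otimes X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\Map_\C(\Q,\N)$ is the pullback of the inclusion of constant maps $\N^\simeq\to\Map(Z,\N^\simeq)$ along $N\mapsto z\otimes N$. So Lemma \ref{acyclic} gives the first two claims. If $\N$ is local, the action of $B_5$ factors through a fundamental group of the space of autoequivalences of $\N$. This space is a grouplike monoid, so its fundamental groups are abelian.

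(2) Pass to right adjoints in the pushout defining $\M\otimes_\C\Q$, and apply $\Map(I,-)$. With $Y=\Map(I,\M)$, we find that $\Map(I,\M\otimes_\C\Q)\to Y$ is the pullback of the inclusion of constant maps $Y\to\Map(Z,Y)$ along $d\mapsto\Omega_zd$. Here $\Omega_z$ is the family of right adjoints of the functors $-\otimes z$. By Lemma \ref{acyclic}, it is an embedding onto the abelian diagrams. The cases $I=\Delta^0$ and $I=\Delta^1$ give the claim.

(3) The linear functor $qR$ corresponds to the object $X\otimes q(\one)$. By (1), applied to the identity of $\Q$, the group $B_5'$ acts trivially on $X^5\otimes q(\one)$. So the kernel of the action of $B_6$ on $X^6\otimes q(\one)$ contains $\sigma_2\sigma_3^{-1}$. It therefore contains $B_6'$, and in particular the copy of $B_5'$ on the first five strands. By (1) again, $qR$ factors through $q$.
\end{proof}

It follows that abelian spectra and abelian maps form a subcategory $\Sp^{\ab}_X(\M)$ of $\Tel_X(\M)$, and that
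\begin{equation}\label{spab}
\M\otimes_\C\Tel_{\bar R}(\Q)\simeq\lim\big(\cdots\xrightarrow{\Omega}\M^{\ab}\xrightarrow{\Omega}\M^{\ab}\big)\simeq\Sp^{\ab}_X(\M).
\end{equation}
If $\M$ is stable, the constant diagram functor $\M\to\Fun(Z,\M)$ is fully faithful, because $Z$ is acyclic. So in that case these subcategories are full.

Here is the main theorem.

\begin{theorem}\label{main}
Let $\C$ be a presentably monoidal $\infty$-category and let $X$ be homotopy central. Then $\Tel_{\bar R}(\Q)\simeq\C[X^{-1}]$ as left modules under $\C$. Consequently, for every right $\C$-module $\M$ there is an equivalence
\[
\M[X^{-1}]\simeq\Sp^{\ab}_X(\M),
\]
under which $E\mapsto E_0$ is right adjoint to $\M\to\M[X^{-1}]$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by (\ref{spab}). For local $\N$, Lemma \ref{Q}(1) and (\ref{mapsout}) give $\Map_\C(\Tel_{\bar R}(\Q),\N)\simeq\N^\simeq$. By Proposition \ref{modules}, it remains to show that $\Tel_{\bar R}(\Q)$ is local.

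The action of $X$ on this module is induced by $L=X\otimes-:\Q\to\Q$, together with the equivalence $\kappa:L\bar R\simeq\bar RL$ which expresses the linearity of $\bar R$. By Proposition \ref{criterion} it suffices to check the Ore conditions in $h\Q$. Since $\phi$ exists only on $h\C$, we cannot use the pushout to carry it to $\Q$. We use the right adjoint of $q$ instead.

\medskip\noindent\emph{Step 1: descending $\phi$.}
Let $j:h\Q\to h\C$ be right adjoint to $q$. By Lemma \ref{Q}(2), $j$ is faithful, and it is full on isomorphisms. Let $F$ and $G$ be endofunctors of $h\Q$ with right adjoints $F^r$ and $G^r$. Then composition with $j$ is a bijection from natural isomorphisms $G^r\cong F^r$ to natural isomorphisms $jG^r\cong jF^r$. Passing to left adjoints, we get:
\begin{itemize}
\item[$(*)$] precomposition with $q$ is a bijection from natural isomorphisms $F\cong G$ to natural isomorphisms $Fq\cong Gq$.
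\end{itemize}
This applies to all composites of $L$ and $\bar R$. Identify $\bar Rq(A)$ with $q(A\otimes X)$, and $Lq(A)$ with $q(X\otimes A)$. By $(*)$, the isomorphisms $q(\phi_A)$ and $q(A\otimes\beta)$ come from natural isomorphisms
\[
\psi:\bar R\to L\qquad\text{and}\qquad\tau:\bar R^2\to\bar R^2
\]
on $h\Q$. We claim that, for all $a\in\Q$,
\begin{align}
\kappa_a\circ\psi_{\bar Ra}&=\bar R(\psi_a)\circ\tau_a,\label{one}\\
\bar R^3(\tau_a)&=\tau_{\bar R^3a}.\label{two}
\end{align}
By $(*)$ it suffices to check these for $a=q(A)$. The equivalence $\bar Rq\simeq qR$ is linear, so $\kappa_{q(A)}$ is the image of the associator. Hence (\ref{one}) is the image of (\ref{hex}). The two sides of (\ref{two}) are the actions of $\sigma_1$ and $\sigma_4$ on $q(A\otimes X^5)\simeq A\otimes X^5\otimes q(\one)$. They agree by Lemma \ref{Q}(1).

\medskip\noindent\emph{Step 2: the Ore conditions.}
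The isomorphism $\psi$ gives (O1) with $N=1$, and (O3) with $k=1$. For (O2), let $g:La\to Lb$, and put $f=\psi_b^{-1}g\psi_a:\bar Ra\to\bar Rb$. Naturality of $\psi$ and (\ref{one}) give
\begin{align*}
\kappa_b\circ Lf\circ\kappa_a^{-1}
&=\kappa_b\circ\psi_{\bar Rb}\circ\bar Rf\circ\psi_{\bar Ra}^{-1}\circ\kappa_a^{-1}\\
&=\bar R\psi_b\circ\big(\tau_b\circ\bar Rf\circ\tau_a^{-1}\big)\circ\bar R\psi_a^{-1}.
\end{align*}
By (\ref{two}), and by naturality of $\tau$ with respect to $\bar R^2f:\bar R^3a\to\bar R^3b$,
\[
\bar R^3\big(\tau_b\circ\bar Rf\circ\tau_a^{-1}\big)=\tau_{\bar R^3b}\circ\bar R^2(\bar R^2f)\circ\tau_{\bar R^3a}^{-1}=\bar R^4f.
\]
Therefore $\bar R^3(\kappa_b\circ Lf\circ\kappa_a^{-1})=\bar R^4(\psi_bf\psi_a^{-1})=\bar R^4g$. This says that $\bar R^3f$ satisfies (O2) with $k=4$.
\end{proof}

\begin{cor}\label{mainEn}
Theorem \ref{introA} holds.
\end{cor}

\begin{proof}
If $n\ge2$ then $h\C$ is braided, so every object is homotopy central. Combine Theorem \ref{main} with Proposition \ref{En}.
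\end{proof}

If $\beta\otimes X=X\otimes\beta$ in $h\C$, every diagram is abelian, and the theorem gives $\M[X^{-1}]\simeq\Tel_X(\M)$. For symmetric $\C$ this equation is the cyclic condition, and we recover \cite[Corollary 4.24]{Rob}.

\begin{example}\label{hexagon}
The identity (\ref{hex}) cannot be dropped. Let $\mathcal G$ be the strict monoidal groupoid with objects $x^n$ and $y_n$ for $n\ge0$, and an absorbing object $0$. Its only nontrivial morphisms form the groups $\Aut(y_n)=\Sigma_n$. The products are
\[
x^a\otimes x^b=x^{a+b},\qquad y_n\otimes y_m=0,\qquad x^a\otimes y_n\otimes x^b=y_{a+n+b},
\]
and the last one sends $\pi\in\Sigma_n$ to $1_a\oplus\pi\oplus1_b$. Cyclic permutations give a natural isomorphism $x\otimes-\cong-\otimes x$.

Let $\C=\mathcal P(\mathcal G)$ and $X=x$. Then $X\otimes-\simeq-\otimes X$ as functors on $\C$. The powers of $X$ have no nontrivial automorphisms, so every spectrum and every map is abelian. But $\Tel_X(\C)$ is the $\infty$-category of presheaves on $\mathbb Z\sqcup(\mathbb Z\times B\Sigma_\infty)\sqcup*$. On the groups $\Sigma_\infty$, the functor $X\otimes-$ induces $\pi\mapsto1\oplus\pi$, which is not surjective. So $X$ does not act invertibly.
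\end{example}

\begin{remark}\label{compact}
The hypothesis can be relaxed in two ways. First, inverting $X$ is the same as inverting any $X^r$ with $r\ge1$. So the theorem computes $\C[X^{-1}]$ as soon as some power of $X$ is homotopy central.

Second, let $\C=\Ind(\A)$ with $\A$ small, stable and monoidal, the product being exact in each variable, and let $X\in\A$. Then it suffices to give $\phi$ on the triangulated category $h\A$. Indeed, Construction \ref{plus} and Lemma \ref{Q} only use $\beta$. Let $Y\in\A$ be the cofiber of $X^5\to\colim_Zz$. A diagram $Z\to\C$ is constant exactly when its limit maps by an equivalence to its value at the base point. So $\C^{\ab}$ consists of the objects killed by the right adjoint of $-\otimes Y$. Hence $\Q=\Ind(\A/\mathcal I)$, where $\mathcal I$ is the thick subcategory generated by the objects $A\otimes Y$. The functor $h\A\to h(\A/\mathcal I)$ is a localization, so it satisfies $(*)$. Steps 1 and 2 give the Ore conditions in $h(\A/\mathcal I)$, and we conclude as in Theorem \ref{ore}(2).
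\end{remark}

\subsection{Comparison with Braided and Symmetric Spectra}\label{structured}

Let $\V$ be a combinatorial monoidal model category with cofibrant unit. Its underlying $\infty$-category $\C$ is presentably monoidal \cite[1.3.4.22, 4.1.7.6]{HA}. Let $X$ be a cofibrant object. We treat two situations together:
\begin{enumerate}
\item[($B$)] $X$ has a half-braiding, that is, a lift to the Drinfeld center $\mathcal Z(\V)$, and $\Gamma_n=B_n$;
\item[($\Sigma$)] $\V$ is symmetric, $X$ carries the half-braiding given by the symmetry, and $\Gamma_n=\Sigma_n$.
\end{enumerate}

\begin{construction}
The groups $\Gamma_n$ form a braided monoidal groupoid $\Gamma$. Give $\V^\Gamma$ the convolution product. The functor $n\mapsto X^n$ from $\Gamma$ to $\mathcal Z(\V)$ is braided monoidal. It is therefore a commutative monoid $S$ in $\mathcal Z(\V)^\Gamma$, and so in the center of $\V^\Gamma$. Let $Sp^\Gamma(\V,X)$ be the category of right $S$-modules in $\V^\Gamma$. The half-braiding of $S$ makes every right module a bimodule. So this category is monoidal under $\wedge=\otimes_S$, and the free module functor is monoidal. In case ($\Sigma$) it is the category of symmetric spectra of \cite{Hov}. In case ($B$) we call its objects \emph{braided spectra}.

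The evaluation $\ev_n:Sp^\Gamma(\V,X)\to\V$ has a left adjoint $F_n$, and
\begin{equation}\label{free}
F_nA\wedge F_mA'\cong F_{n+m}(A\otimes A'),\qquad\ev_n(F_0A\wedge E)\cong A\otimes\ev_nE.
\end{equation}
The object $\ev_kF_nA$ is initial for $k<n$, and is a coproduct of copies of $A\otimes X^{k-n}$ otherwise. So each $\ev_kF_n$ is left Quillen. By transfer, the levelwise weak equivalences and fibrations define a combinatorial model structure, for which each $\ev_n$ is both left and right Quillen. By (\ref{free}) it is monoidal, with cofibrant unit $F_0\one=S$.

An \emph{$\Omega$-spectrum} is a levelwise fibrant $E$ whose structure maps $E_n\otimes X\to E_{n+1}$ are adjoint to weak equivalences $E_n\to\Omega E_{n+1}$. A \emph{stable equivalence} is a map which induces equivalences on derived mapping spaces into all $\Omega$-spectra. Let $\T$ be the $\infty$-category obtained from the cofibrant objects by inverting the stable equivalences. It underlies the stable model structure whenever that Bousfield localization exists, for instance when $\V$ is left proper.
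\end{construction}

\begin{theorem}\label{model}
In both situations, $\wedge$ makes $\T$ presentably monoidal, and $F_0:\C\to\T$ is an inversion of $X$. If $\V$ is braided, this functor refines to the inversion among $\EE_2$-monoidal $\infty$-categories. In case ($\Sigma$), the symmetric monoidal functor $F_0$ is the inversion among $\EE_k$-monoidal $\infty$-categories for all $1\le k\le\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the presentably monoidal $\infty$-category of the levelwise model structure. It is generated under colimits by the objects $F_nA$. Let $\zeta:F_1X\to F_0\one$ be adjoint to the identity of $X$. The $\Omega$-spectra are the local objects for the maps
\begin{equation}\label{zeta}
F_nA\wedge\zeta:F_{n+1}(A\otimes X)\to F_nA,
\end{equation}
where it suffices to let $A$ range over a set of generators. So $\T$ is an accessible localization of $\mathcal L$.

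The sequence with $X$ in degree one is central in $\V^\Gamma$, and so is its map to $S$. Its half-braiding gives an isomorphism of arrows $\zeta\wedge F_mA'\cong F_mA'\wedge\zeta$. With (\ref{free}), this shows that the maps (\ref{zeta}) are stable under smashing with $F_mA'$ on either side. Hence the localization is monoidal \cite[2.2.1.9]{HA}. In $\T$ we have
\[
F_0X\wedge F_1\one\simeq F_1\one\wedge F_0X\simeq F_1X\simeq F_0\one,
\]
so $\T$ is a local left $\C$-module.

Put $\N=\C[X^{-1}]$. As $\T$ is local, $\T\to\N\otimes_\C\T$ is an equivalence. By Proposition \ref{modules} it suffices to show that $\N\to\N\otimes_\C\T$ is an equivalence too.

The functor $F_n=F_0(-)\wedge F_n\one:\C\to\mathcal L$ is left $\C$-linear. Its right adjoint $\ev_n$ preserves colimits, and it is linear by (\ref{free}). So these adjunctions survive base change. They give adjunctions between $\N$ and $\N\otimes_\C\mathcal L$, which we denote by the same letters. The images of the $F_n$ still generate, so the $\ev_n$ are jointly conservative.

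The maps (\ref{zeta}) form a linear transformation $F_{n+1}R\to F_n$. Its mate $s_n:R\,\ev_n\to\ev_{n+1}$ is the structure map. Both survive base change, and $\N\otimes_\C\T$ is the localization of $\N\otimes_\C\mathcal L$ at the components of the transformations $F_{n+1}R\to F_n$. An object is local when all the adjoints $\ev_n\to\Omega\,\ev_{n+1}$ of the $s_n$ are equivalences on it. Since $R$ is an equivalence of $\N$, this means that the $s_n$ themselves are equivalences on it. In particular $\ev_0$ is conservative on $\N\otimes_\C\T$.

The transformations $s_nF_0$ and the unit $\id\to\ev_0F_0$ are invertible before base change, and so also after it. Thus $F_0$ takes values in the full subcategory $\N\otimes_\C\T$, is fully faithful, and has a conservative right adjoint there. So it is an equivalence.

The remaining assertions follow from Proposition \ref{En}. If $\V$ is braided then $\C$ is $\EE_2$-monoidal. In case ($\Sigma$), the functor $F_0$ is symmetric monoidal and inverts $X$. It induces a symmetric monoidal functor $\C[X^{-1}]\to\T$, which we have just shown to be an equivalence.
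\end{proof}

\begin{example}
If $\V$ is symmetric, braided and symmetric spectra present the same monoidal $\infty$-category, for every cofibrant $X$. For pointed motivic spaces and $X=\mathbb P^1$, this is the motivic stable homotopy theory of Morel and Voevodsky. Theorem \ref{introA} applies equally to the motivic spectra without $\mathbb A^1$-invariance of \cite{AI,AHI}, where no cyclic condition is assumed.
\end{example}

\section{The Dimension of a Formula for the Inversion}\label{dim}

In this section $\C$ is presentably symmetric monoidal.

\subsection{Patterns}

Let $\mathbb F=\coprod_nB\Sigma_n$ be the free symmetric monoidal groupoid on one object, and let $\mathbf B\mathbb F$ be the nerve of the corresponding $2$-category with one object. Its edges are the natural numbers. Its triangles with edges $a$, $b$ and $a+b$ are the elements of $\Sigma_{a+b}$. An object $X\in\C$ gives a monoidal map $\mathbb F\to\C^\simeq\simeq\Map_\C(\C,\C)$, and hence a functor $\mathbf B\mathbb F\to\LMod_\C$.

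\begin{defn}
A \emph{pattern} is a map of small simplicial sets $w:K\to\mathbf B\mathbb F$. Its dimension is that of $K$. It assigns a weight $|e|\in\mathbb N$ to each edge $e$ and a permutation $\pi_t$ to each triangle $t$. We write $\Sp^w_X(\C)$ for the colimit of $K\to\mathbf B\mathbb F\to\LMod_\C$. The pattern \emph{computes the inversion} of $(\C,X)$ if $\Sp^w_X(\C)\simeq\C[X^{-1}]$ as $\C$-modules.
\end{defn}

The telescope comes from the ray $0\to1\to2\to\cdots$, with all weights equal to $1$.

\subsection{Three is the Least Dimension}

Let $\D$ be the derived $\infty$-category of complex vector spaces. Let $\D^{\mathbb N}$ be the $\infty$-category of $\mathbb N$-graded objects of $\D$, with the convolution product, and let $\mathbb C(1)$ be $\mathbb C$ placed in grading $1$.

\begin{theorem}\label{dimension}
\begin{enumerate}
\item There is a pattern of dimension three which computes the inversion of every pair $(\C,X)$.
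\item No pattern of dimension at most two computes the inversions of all three pairs $(\D,\mathbb C)$, $(\D^{\mathbb N},\mathbb C(1))$ and $(\D,\mathbb C^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Take for $\phi$ the symmetry, so that $B_5$ acts through $\Sigma_5$. Order the vertices of $Z$, and choose a simplicial $1$-cocycle $c$ on $Z$ representing $\pi_1Z\to B_5'\to\Sigma_5$. In Construction \ref{plus} we may take for $z$ the resulting map $Z\to B\Sigma_5\to\C^\simeq$.

Define a pattern on the suspension $SZ=Z^\triangleright\sqcup_ZZ^\triangleright$ as follows. It is constant on the second cone. In the first cone, the edges ending at the apex have weight $5$, and the triangle over an edge $e$ of $Z$ carries $c(e)$. The cocycle condition is what is needed to extend this over the $3$-simplices. The colimit over $SZ$ is the pushout of the colimits over the two cones \cite[4.4.2.2]{HTT}. So it is $\Q$, and the first apex maps to it by $q$.

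Let $K$ be the ray with a copy of $SZ$ attached, by its first apex, to each vertex. It has dimension three. Its colimit is the pushout of
\[
\Tel_X(\C)\longleftarrow\coprod_{n\ge0}\C\xrightarrow{\ \coprod q\ }\coprod_{n\ge0}\Q.
\]
By Lemma \ref{Q}(1), maps out of this pushout are the maps out of $\Tel_X(\C)$ which factor through $q$ on every stage. The module $\Tel_{\bar R}(\Q)$ has the same universal property. We conclude by Theorem \ref{main}.
\end{proof}

For the second part, the first two pairs show that the triangles of the pattern form a nonsingular system of equations. Solving it will produce a nonzero spectrum for the third pair, whose inversion is zero.

\begin{proof}[Proof of (2)]
Suppose that $w:K\to\mathbf B\mathbb F$ has dimension at most two and computes the three inversions. We write $t_{01}$, $t_{12}$ and $t_{02}$ for the edges of a triangle $t$.

\medskip\noindent\emph{Step 1: a degree function.}
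For $(\D,\mathbb C)$ the diagram is constant. Its colimit is the $\infty$-category of local systems $\Fun(|K|,\D)$, which must be equivalent to $\D$. So $K$ is nonempty. Moreover $H^*(K;\mathbb C)$, the graded endomorphism ring of the constant system, is the endomorphism ring of a graded vector space. It vanishes in negative degrees, so that vector space is concentrated in one degree. Hence $H^1(K;\mathbb C)=0$, and so $H^1(K;\mathbb Z)=0$. The weights form a $1$-cocycle. We can therefore choose $\deg:K_0\to\mathbb Z$ with
\[
|e|=\deg v'-\deg v\qquad\text{for every edge }e:v\to v'.
\]

\medskip\noindent\emph{Step 2: the triangles are independent.}
For $(\D^{\mathbb N},\mathbb C(1))$ the map $\mathbb F\to\C^\simeq$ factors through the discrete monoid $\mathbb N$. Consider the diagram of $\mathbb N$-sets on $K$ with value $\mathbb N$, in which $e$ acts by adding $|e|$. Our diagram is its image under the colimit-preserving functor $\Fun(-,\D)$ from spaces to $\Prl$, made covariant by left Kan extension.

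The colimit of this diagram of sets, taken in spaces, is given by its simplicial set of elements $\widetilde K$ \cite[3.3.4.6]{HTT}. The simplices of $\widetilde K$ are the pairs $(s,j)$ with $s$ a simplex of $K$ and $j\in\mathbb N$. The faces are
\[
d_0(s,j)=(d_0s,\,j+|s_{01}|),\qquad d_i(s,j)=(d_is,j)\quad(i>0).
\]
So $\Sp^w_X(\C)=\Fun(|\widetilde K|,\D)$, and $X$ acts by left Kan extension along the injection $x(s,j)=(s,j+1)$.

By assumption this action is an equivalence, and hence so is its right adjoint $x^*$. Looking at endomorphisms of the constant system, we see that $x$ is an isomorphism on complex cohomology. Thus $H_2(\widetilde K,x\widetilde K;\mathbb C)=0$.

The normalized chain complex of this pair has as a basis the $(s,0)$ with $s$ nondegenerate. Counting degenerate edges as zero, the boundary of a triangle is
\begin{equation}\label{boundary}
\partial t=\begin{cases}t_{01}+t_{12}-t_{02}&\text{if }|t_{01}|=0,\\ t_{01}-t_{02}&\text{if }|t_{01}|>0.\end{cases}
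\end{equation}
There are no nondegenerate $3$-simplices. So the vectors $\partial t$, for $t$ nondegenerate, are linearly independent.

\medskip\noindent\emph{Step 3: solving the equations on a finite part.}
Let $V=\mathbb C^2$. A \emph{solution} on a simplicial subset $K'\subseteq K$ consists of nonzero vector spaces $E_v$ for its vertices, and isomorphisms $u_e:V^{\otimes|e|}\otimes E_{v'}\to E_v$ for its edges $e:v\to v'$. We require $u_e=\id$ for degenerate $e$, and for every triangle
\begin{equation}\label{equation}
u_{t_{01}}\circ\big(V^{\otimes|t_{01}|}\otimes u_{t_{12}}\big)=u_{t_{02}}\circ(\pi_t\otimes\id).
\end{equation}
Here $\pi_t$ permutes the factors of $V^{\otimes|t_{02}|}$. For degenerate triangles the equation holds automatically.

Let $K'$ be finite, and let $N$ be an upper bound for $\deg$ on it. Put $E_v=V^{\otimes(N-\deg v)}$. For an edge $e$ starting in degree $n$, both the source and the target of $u_e$ are $V^{\otimes(N-n)}$. We look for $u_e$ in the unitary group $U(2^{N-n})$, by descending induction on $n$.

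Suppose that the $u_e$ are chosen for the edges starting in degrees greater than $n$. Take as unknowns the $u_e$ for the nondegenerate edges starting in degree $n$. Take as equations (\ref{equation}), for the nondegenerate triangles whose first vertex has degree $n$. Each map $\pi_t\otimes\id$ is a unitary coefficient. So is $V^{\otimes|t_{01}|}\otimes u_{t_{12}}$ when $|t_{01}|>0$, because $t_{12}$ then starts in a higher degree. The vector of exponent sums of the equation of $t$ is therefore exactly (\ref{boundary}). By Step 2 and Theorem \ref{GR}, the system can be solved in $U(2^{N-n})$. After finitely many steps we have a solution on $K'$.

\medskip\noindent\emph{Step 4: conclusion.}
Choose a solution on each finite $K'\subseteq K$. Choose an ultrafilter on the set of these $K'$ which contains $\{K':K'\supseteq K''\}$ for every finite $K''$. Take the ultraproducts of the vector spaces $E_v$ and of the maps $u_e$. The resulting vector spaces are nonzero. Ultraproducts commute, naturally, with tensoring by a finite-dimensional vector space. So we get a solution on $K$.

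For the pair $(\D,V)$, the space of linear functors $\Sp^w_V(\D)\to\D$ is the limit over $K^{op}$ of copies of $\D^\simeq$, along the functors $V^{\otimes|e|}\otimes-$. Our solution is a point of this limit with nonzero entries. Hence $\Sp^w_V(\D)\ne0$.

But $\D[V^{-1}]=0$. Indeed, let $\Lambda$ be the commutative ring $\pi_0\End(\one)$ of this stable $\infty$-category. The object $\one\oplus\one$ is invertible there, so its endomorphism ring $M_2(\Lambda)$ is isomorphic to $\Lambda$. A commutative ring of $2\times2$ matrices is zero. So $\one\simeq0$, and we have a contradiction.
\end{proof}

\subsection{Further Questions}

Two questions are left open. The bound in Theorem \ref{dimension} concerns diagrams built from powers of $X$ and permutations. We have not determined the least dimension when the edges may be arbitrary colimits of powers of $X$. We also do not know whether the second part of Remark \ref{compact} holds without stability, that is, whether for compactly generated $\C$ it always suffices to give $\phi$ on the compact objects.

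\begin{thebibliography}{99}

\bibitem{AHI} T. Annala, M. Hoyois and R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, arXiv:2303.02051.

\bibitem{AI} T. Annala and R. Iwasa, \emph{Motivic spectra and universality of K-theory}, arXiv:2204.03434.

\bibitem{Bar} C. Barwick, \emph{On the algebraic K-theory of higher categories}, J. Topol. 9 (2016), 245--347.

\bibitem{Cis} D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

\bibitem{GL} E. A. Gorin and V. Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Mat. Sb. 78 (1969), 579--610.

\bibitem{Hov} M. Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra 165 (2001), 63--127.

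\bibitem{Hoy} M. Hoyois, \emph{Sequential vs. symmetric spectra}, note, \url{https://hoyois.app.uni-regensburg.de/papers/symspec.pdf}.

\bibitem{Leh} G. Lehner, \emph{Group completion via the action $\infty$-category}, arXiv:2405.12118.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{Mas} N. Masuda, \emph{The algebra of categorical spectra}, arXiv:2605.03114.

\bibitem{MS} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

\bibitem{Nik} T. Nikolaus, \emph{The group completion theorem via localizations of ring spectra}, note, 2017.

\bibitem{Pes} V. Pestov, \emph{Hyperlinear and sofic groups: a brief guide}, Bull. Symbolic Logic 14 (2008), 449--480.

\bibitem{RW} O. Randal-Williams, \emph{`Group-completion', local coefficient systems and perfection}, Q. J. Math. 64 (2013), 795--803.

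\bibitem{Rob} M. Robalo, \emph{Noncommutative Motives I}, arXiv:1206.3645, version of June 2013.

\bibitem{SS} C. Schlichtkrull and M. Solberg, \emph{Braided injections and double loop spaces}, Trans. Amer. Math. Soc. 368 (2016), 7305--7338.

\bibitem{Voe} V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory}, Doc. Math., Extra Vol. ICM I (1998), 579--604.

\end{thebibliography}

\end{document}
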